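\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bo}{{\partial M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lloc}{\Lambda^{\rm loc}}
\newcommand{\Lgl}{\Lambda^{\rm gl}}
\DeclareMathOperator{\im}{Im}

\title[Stability for the Lorentzian Dirichlet-to-Neumann map]
{A short proof of the stability estimates for the Dirichlet-to-Neumann map
on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanov and Yang proved that the Dirichlet-to-Neumann map of a wave operator
with metric $g$, magnetic field $A$ and potential $q$ stably determines the
boundary jets of the coefficients up to a gauge, the lens relation of $g$, and
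the light ray transforms of $A$ and $q$. We derive all of these estimates from
the response to one family of Gaussian wave packets. The proof uses no calculus
of Fourier integral operators, and one induction step covers the boundary
derivatives of all orders. It gives every H\"older exponent below one for the
jets and the transforms, and a Lipschitz estimate for the lens relation.
\end{abstract}

\maketitle

\section{Introduction and main results}

On a Lorentzian manifold $(M,g)$ with boundary, $\dim M=1+n\ge3$, consider
\[
P=P_{g,A,q}=\rho^{-1}(\partial_j-iA_j)\,\rho\, g^{jk}(\partial_k-iA_k)+q,
\qquad \rho=|\det g|^{1/2}.
\]
The one-form $A$ and the function $q$ are smooth and may be complex. Suppose
that $\bo$ is timelike near $x_0$, and let $\cU$ be a small conic neighborhood
of a future pointing timelike covector $(x_0,\xi^0{}')\in T^*\bo$. Dirichlet
data $f$ with wave front set in $\cU$ determine, modulo $C^\infty$, an outgoing
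solution of $Pv=0$, that is, one whose singularities travel to the future. The
Dirichlet-to-Neumann (DN) map sends $f$ to $(\partial_\nu-iA(\nu))v|_\bo$, with
$\nu$ the exterior unit normal. Its microlocal restriction to $\cU$ is denoted by
$\Lloc$.

If the light ray $\gamma_0$ issued from $(x_0,\xi^0{}')$ returns transversally to
a timelike part of $\bo$ at $y_0$, so do the nearby rays. Their exit points and
tangential codirections define the lens relation $\cL(z,\xi')=(y,\eta')$. It maps
$\cU$ to a timelike conic set $\cV$, assumed to be disjoint from $\cU$. The wave
is reflected there with zero Dirichlet data, and its Neumann data in $\cV$ define
the semi-global map $\Lgl$. The light ray transforms are
\[
L_0q=\int q(\gamma(s))\,ds,\qquad L_1A=\int A(\dot\gamma(s))\,ds ,
\]
taken between the two boundary points.

Stefanov and Yang \cite{SY} showed that $\Lloc$ stably determines the boundary
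jets of $g,A,q$ up to a gauge, and that $\Lgl$ stably determines $\cL$, $L_1A$
and $L_0q$. These are Theorems 2, 4 and 5 of the 2016 arXiv version, whose
numbering we use. The purpose of this note is to give a simpler proof of the
three theorems.

Boundary determination from the symbol of the DN map goes back to Sylvester and
Uhlmann \cite{SyU} and Lee and Uhlmann \cite{LU}; the gauge conditions used below
have an elliptic counterpart in \cite{DKSU}. Nakamura and Tanuma \cite{NT}
recover boundary derivatives from oscillating data concentrated at a point, and
our rescaling is in that spirit. The boundary argument in \cite{SY} extends
those of \cite{SU,Mo} for stationary metrics. It works through the transport
equations one at a time and halves the exponent at each of them. The interior
argument in \cite{SY} factors $\Lgl$ into Fourier integral operators and applies
Egorov's theorem repeatedly; see also \cite{YZ} for the principal symbol.
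Gaussian beams \cite{Ra,KKL} are the classical alternative. They were used to
reach light ray transforms on product manifolds by Waters \cite{Wa}, with a
stability estimate for the potential, and by Feizmohammadi, Ilmavirta, Kian and
Oksanen \cite{FIKO}. Uniqueness results for general operators of real principal
type are in \cite{OSSU}. We claim no novelty for the beams or for their use in
finding $L_1A$ and $L_0q$.

Our argument runs as follows. We apply the DN map to a wave packet of frequency
$\lambda$ and evaluate the result at the entry point or at the exit point of the
ray. This gives an asymptotic series in $1/\lambda$. If two DN maps are
$\delta$-close, then comparing the frequencies $\lambda,2\lambda,\dots,N\lambda$
shows that \emph{all} coefficients of the two series are $\delta^\mu$-close, for
any $\mu<1$. This is Richardson extrapolation; the same device appears in recent
work on elasticity \cite[Lemma~8.3]{DD}. From then on we compute modulo
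$O(\delta^\mu)$, exactly as in a uniqueness proof.

At the entry point, a rescaling reduces the problem to the equation
$R''+2i\kappa R'=F$ for polynomials in one variable. This gives
Theorem~\ref{thm_b}, on the jets, with the exponent $\mu$ in place of the
exponents $\mu/2^m$, $\mu/2^{m+1}$, $\mu/2^{m+2}$ of \cite{SY}. At the exit point,
the position and the frequency of the packet give the lens relation
(Theorem~\ref{thm_l}), and the first two coefficients of the series give $L_1A$
and $L_0q$ (Theorem~\ref{thm_r}). Conjugate points are allowed. We use without
proof the energy inequality and an interpolation inequality. The facts that
$\Lloc$ is pseudodifferential and $\Lgl$ is a Fourier integral operator, also
recorded in \cite{SY}, are neither needed nor reproved.

\section{Preliminaries}

\subsection{Notation and conventions}\label{sec_not}
Let $U,V\subset\bo$ be the projections of $\cU,\cV$, with fixed coordinates
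$x'=(x^0,\dots,x^{n-1})$ on $U$. Greek indices run from $0$ to $n-1$. In
semi-geodesic coordinates, $g=g_{\alpha\beta}dx^\alpha dx^\beta+(dx^n)^2$ and
$M=\{x^n\ge0\}$. The bracket $\langle\cdot,\cdot\rangle$ is the complex bilinear
extension of the metric.

Fix a product $\cK=\bar U_0\times W\subset\cU$ of closed balls centered at $x_0$
and $\xi^0{}'$, such that the microlocal cutoffs in the DN maps equal one near
$\cK$ and $\cL(\cK)$. For $(z,\xi')\in\cK$ set
\[
\kappa=\big(-g^{\alpha\beta}(z)\xi_\alpha\xi_\beta\big)^{1/2},\qquad
\xi=(\xi',\kappa),
\]
and let $\gamma$ be the null geodesic with $\gamma(0)=z$,
$\dot\gamma(0)=g^{-1}\xi$. For $\Lloc$, \emph{the ray} means a short initial
segment of $\gamma$. For $\Lgl$, it means $\gamma$ up to its exit point
$y=\gamma(s_1)$, followed by a short reflected segment. If the ray meets itself,
we pull the problem back to an immersed neighborhood of it.

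The only Dirichlet data we use are
\[
f_\lambda(x')=\chi(x')\exp\big(i\lambda(x'-z)\cdot\xi'-\lambda|x'-z|^2/2\big),
\qquad\lambda\ge1,
\]
where $\chi\in C_0^\infty(U)$ equals one near $\bar U_0$. Smoothing operators, and
microlocal cutoffs vanishing near $(z,\xi')$, map $f_\lambda$ to
$O(\lambda^{-\infty})$. By its definition, the outgoing solution $v_\lambda$ with
data $f_\lambda$ therefore satisfies, for all $N$ and $\varepsilon>0$,
\begin{equation}\label{out}
\begin{gathered}
\|Pv_\lambda\|_{C^N}+\|v_\lambda|_\bo-f_\lambda\|_{C^N}
+\|v_\lambda\|_{C^N(\{\operatorname{dist}(\cdot,\,{\rm ray})\ge\varepsilon\})}
\le C\lambda^{-N},\\
\|v_\lambda\|_{C^N}\le C\lambda^{N'},\qquad N'=N'(N).
\end{gathered}
\end{equation}

Constants $C$ are \emph{a priori}. They depend on the fixed sets and cutoffs, on
indices such as $N,m,\mu,\varepsilon$, and on a bound for the $C^k$ norms of
$g,g^{-1},A,q$ near the ray, with $k$ determined by the indices. For $\Lgl$ they
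may also depend on the fixed metric. ``Bounded'' means bounded by such a constant;
for instance, $\kappa^{\pm1}$ are bounded by compactness.

This applies to \eqref{out} too: the smoothing errors in the definition of the DN
maps are a priori bounded. The same convention is implicit in the remainder
estimates of \cite{SY}, and Section~\ref{sec_ex} verifies it for exact solutions.
Some such convention is necessary. Indeed, for $g=\tilde g$ the difference of two
local DN maps is compact from $H^1$ to $L^2$, so an unrestricted smoothing term
could make its norm arbitrarily small.

On a compact Lipschitz domain of dimension $d$, the Gagliardo--Nirenberg
inequality reads
\begin{equation}\label{GN}
\|F\|_{C^m}\le C\|F\|_{L^2}^{1-\theta}\|F\|_{C^N}^{\theta},\qquad
\theta=\frac{2m+d}{2N+d},\quad m<N .
\end{equation}
A tilde marks the objects that belong to a second triple
$(\tilde g,\tilde A,\tilde q)$, and $\delta$ is the distance between the data. We
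may assume that $\delta$ is small, since otherwise our estimates follow from the a
priori bounds. Write
\[
F\equiv\tilde F\quad\text{if}\quad \sup|F-\tilde F|\le C\delta^\mu
\ \text{ for every }\mu<1 ,
\]
and apply this to polynomials coefficient by coefficient. Such relations between
bounded quantities can be added, multiplied, and divided by quantities bounded away
from zero. By \eqref{GN}, \emph{they can also be differentiated}, if $F$ and
$\tilde F$ are functions on a fixed domain with bounded derivatives of each order.
Any finite number of these operations requires only a finite $k$.

\subsection{The gauge}
The DN map is unchanged by pull-back under a diffeomorphism that fixes $\bo$
pointwise, by $A\mapsto A-d\psi$ with $\psi|_\bo=0$, and by
\[
(g,q)\mapsto\big(\omega^{\frac4{n-1}}g,\
\omega^{-\frac4{n-1}}(q+\omega^{-1}\Box_g\omega)\big),\qquad
\omega>0,\quad \omega=1\text{ and } d\omega=0\ \text{on }\bo .
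\]
Here $\Box_g=P_{g,0,0}$. In the three cases, solutions are pulled back, multiplied
by $e^{-i\psi}$, or divided by $\omega$, and their Cauchy data are preserved. The
following is the normalization of \cite{SY}.

\begin{lemma}\label{lem_gauge}
After such transformations, any two triples satisfy, near $x_0$:
\begin{itemize}
\item[(M1)] $g$ and $\tilde g$ have the same semi-geodesic coordinates;
\item[(M2)] $\partial_n^j\det g=\partial_n^j\det\tilde g$ on $\bo$ for $j\ge2$;
\item[(M3)] $\partial_n^jA_n=\partial_n^j\tilde A_n=0$ on $\bo$ for $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
As is customary in conformal geometry, we choose the defining function instead of
the conformal factor. If $r=x^n+O((x^n)^3)$, then $g_r=\langle dr,dr\rangle g$ is
an admissible conformal change of $g$, and $r$ is its normal coordinate. Work in
the semi-geodesic coordinates $(x',r)$ of $g_r$, and replace $r$ by
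$r+\tau(x')r^{j+1}$, $j\ge2$. This multiplies $g_r$ by
$1+2(j+1)\tau r^j+O(r^{j+1})$. The tangential coordinates are constant along the
gradient lines of the normal one, so they change by $O(r^{j+2})$. Hence on $\bo$,
in the new coordinates, $\partial_n^j\det g_r$ changes by $2n(j+1)!\,\tau\det g$,
and the lower derivatives do not change. Choosing $\tau$ for $j=2,3,\dots$ in turn
and applying Borel's lemma to $r$, we obtain (M2). Identifying the two
semi-geodesic charts gives (M1). For (M3) take $\psi=\int_0^{x^n}A_n\,dx^n$, and
similarly for $\tilde A$.
\end{proof}

\subsection{Gaussian beams}
We include the standard construction \cite{Ra,KKL}. Take coordinates $(s,w)$ in a
tube about $\gamma$ with $\gamma(s)=(s,0)$, such that $\bo$ is given by $s=0$ near
$z$, where $w=x'-z$, and by $s=s_1$ near $y$. We have
\[
e^{-i\lambda\phi}Pe^{i\lambda\phi}
=-\lambda^2\langle d\phi,d\phi\rangle+i\lambda T+P,\qquad
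T=2\langle d\phi,d-iA\rangle+\Box_g\phi ,
\]
which leads to the equations
\begin{equation}\label{wkb}
\langle d\phi,d\phi\rangle=0,\qquad Ta_0=0,\qquad Ta_j=iPa_{j-1}\quad(j\ge1).
\end{equation}

\begin{lemma}\label{lem_beam}
Prescribe on $s=0$ the functions $a_j$ and $\phi=\xi'\cdot w+O(|w|^2)$, with
$\im\partial_w^2\phi(0)>0$. Then \eqref{wkb} has a solution in formal power series
in $w$, with coefficients smooth in $s$, such that $\phi=0$, $d\phi=g\dot\gamma$
and $\im\partial_w^2\phi>0$ all along $\gamma$.
\end{lemma}

\begin{proof}
Let $\phi_l$ be the part of $\phi$ of degree $l$ in $w$. Since $\gamma$ is null, we
can choose $\phi_1$ with $d\phi_1=g\dot\gamma$ on $\gamma$. Since $\gamma$ is also a
geodesic, $\langle d\phi_1,d\phi_1\rangle=O(|w|^2)$. For
$\phi_2=\frac12Z(s)w\cdot w$, the part of degree two of the first equation in
\eqref{wkb} is
\[
\dot Z+ZE_2Z+E_1^TZ+ZE_1+E_0=0,
\]
with real matrices $E_l(s)$, of which $E_0,E_2$ are symmetric. Solve the linear
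system
\[
\dot Y=E_1Y+E_2H,\quad \dot H=-E_0Y-E_1^TH,\qquad Y(0)=I,\quad H(0)=Z(0).
\]
The matrix $Y^*H-H^*Y$ is constant and equals $2i\im Z(0)$, so $Y$ is invertible.
Then $Z=HY^{-1}$ is a solution, it is symmetric by uniqueness, and
$Y^*(\im Z)Y=\im Z(0)>0$. Finally, $\nabla\phi=\partial_s$ on $\gamma$. Hence the
remaining parts of \eqref{wkb} are linear ordinary differential equations in $s$,
which determine $\phi_3,\phi_4,\dots$ and the Taylor coefficients of
$a_0,a_1,\dots$ successively.
\end{proof}

By Gronwall's inequality and the conserved matrix, all these coefficients and
$(\im Z)^{-1}$ are bounded. Truncate the series at degree $2J$ in $w$, and multiply
$e^{i\lambda\phi}\sum_{j\le J}\lambda^{-j}a_j$ by a cutoff in $w$ on whose support
$\im\phi\ge|w|^2/C$. Since $|w|^l|e^{i\lambda\phi}|\le C\lambda^{-l/2}$, the
resulting beam $u$ satisfies
\[
\|Pu\|_{C^N}\le C\lambda^{N+3-J},\qquad \|u\|_{C^N}\le C\lambda^N .
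\]
Let $u^{\rm inc}$ be the beam with $\phi=\xi'\cdot w+i|w|^2/2$, $a_0=1$ and
$a_1=a_2=\dots=0$ on $s=0$. For $\Lloc$ put $u_\lambda=u^{\rm inc}$. For $\Lgl$ put
$u_\lambda=u^{\rm inc}-u^{\rm ref}$, where $u^{\rm ref}$ is the beam along the
reflected segment with the same phase and amplitudes as $u^{\rm inc}$ on $V$.

\begin{lemma}\label{lem_approx}
For every $N$ and all large $J$, we have
$\|v_\lambda-u_\lambda\|_{C^N}\le C\lambda^{-N}$ away from the free end of the ray.
\end{lemma}

\begin{proof}
Let $D$ be a small region of $M$ enclosed by two spacelike hypersurfaces and
possibly a part of $\bo$, and let $S$ be its past face. The energy inequality
\cite[\S\S23.2, 24.1]{H} gives
\[
\|e\|_{H^1(D)}\le C\big(\|Pe\|_{L^2(D)}+\|e\|_{C^2(D\cap\bo)}+\|e\|_{C^1(S)}\big).
\]
Take $e=v_\lambda-u_\lambda$. By \eqref{out}, the functions $Pe$ and $e|_\bo$, and
$e$ itself at a fixed distance from the ray, decay in any given $C^N$ norm like any
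prescribed power of $\lambda$ once $J$ is large. Cover the ray by finitely many
regions $D$, ordered so that each past face meets the ray only inside the earlier
regions; the first past face lies before $z$ and misses the ray. If $e$ has such
decay on $S$, it has it in $H^1(D)$. It then has it in $C^N(D)$ by \eqref{GN},
because $\|e\|_{C^{N+1}}$ grows at most like a power of $\lambda$ independent of
$J$. Induction over the regions completes the proof.
\end{proof}

\subsection{Extrapolation in the frequency}
The microlocal cutoffs change the Cauchy data of a beam by $O(\lambda^{-\infty})$,
by non-stationary phase. As $\phi=0$ on $\gamma$, Lemma~\ref{lem_approx} gives the
expansions
\begin{equation}\label{exp}
\Lloc f_\lambda(z)\sim-\sum_{j\ge0}\lambda^{1-j}b_j(z,\xi'),\qquad
\Lgl f_\lambda(y)\sim\sum_{j\ge0}\lambda^{1-j}c_j(z,\xi'),
\end{equation}
with bounded coefficients and a priori constants in the remainders.

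\begin{lemma}\label{lem_ex}
If $\|\Lloc-\tilde\Lambda^{\rm loc}\|_{H^1(U)\to L^2(U)}\le\delta$, then
$b_j\equiv\tilde b_j$ on $\cK$ for all $j$. If $g=\tilde g$ and
$\|\Lgl-\tilde\Lambda^{\rm gl}\|_{H^1(U)\to L^2(V)}\le\delta$, then
$c_j\equiv\tilde c_j$ on $\cK$ for all $j$.
\end{lemma}

\begin{proof}
Let $F=(\Lambda-\tilde\Lambda)f_\lambda$, and let $d_j$ be $b_j-\tilde b_j$ or
$c_j-\tilde c_j$. On a ball of fixed radius about $z$ or $y$, we have
$\|F\|_{L^2}\le C\lambda\delta$ and $\|F\|_{C^N}\le C\lambda^{N+1}$. By \eqref{GN},
$|F|\le C\lambda^{1+n/2}\delta^{1-n/(2N)}$ there. Therefore
\[
\Big|\sum_{j<N}\lambda^{-j}d_j\Big|
\le C\big(\lambda^{n/2}\delta^{1-n/(2N)}+\lambda^{-N}\big).
\]
Write this at $\lambda,2\lambda,\dots,N\lambda$. The Vandermonde matrix $(l^{-j})$,
$1\le l\le N$, $0\le j<N$, is invertible, so each term $\lambda^{-j}d_j$ obeys the
same bound. The choice $\lambda=\delta^{-1/N}$ (or $\lambda\to\infty$ if $\delta=0$)
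gives $|d_j|\le C\delta^{1-(j+n)/N}$, and $N$ is arbitrary.
\end{proof}

\section{Boundary stability}

Assume that $\cU$ is timelike and future pointing for both $g$ and $\tilde g$.

\begin{thm}\label{thm_b}
Let $(g,A,q)$ and $(\tilde g,\tilde A,\tilde q)$ satisfy {\rm(M1)--(M3)}, and set
\[
\delta=\|\Lloc_{g,A,q}-\Lloc_{\tilde g,\tilde A,\tilde q}\|_{H^1(U)\to L^2(U)}.
\]
For all $m\ge0$ and $0<\mu<1$ there is $k=k(m,\mu)$ such that
\[
\sup_{\bar U_0,\ |I|\le m}\Big(|\partial^I(g-\tilde g)|+|\partial^I(A-\tilde A)|
+|\partial^I(q-\tilde q)|\Big)\le C\delta^\mu .
\]
Here $\partial^I$ includes normal derivatives, and $C$ depends on a $C^k$ bound for
the two triples in the semi-geodesic coordinates near $x_0$.
\end{thm}

We need one algebraic fact.

\begin{lemma}\label{lem_alg}
For every complex symmetric form $G$, complex vector $B$ and $z\in\bar U_0$,
\[
|G|+|B|\le C\sup_{\xi'\in W}|G(\xi',\xi')+\kappa\,B\cdot\xi'| .
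\]
\end{lemma}

\begin{proof}
The matrix $g^{\alpha\beta}(z)$ ranges over a compact set, so it suffices to show
that the right side vanishes only for $G=0$, $B=0$. If it vanishes, then
$G(\xi',\xi')^2=\kappa^2(B\cdot\xi')^2$ as polynomials. If $B\ne0$, then
$B\cdot\xi'$ divides $G(\xi',\xi')$, and $\kappa^2$ is the square of a linear form.
But $\kappa^2$ has rank $n\ge2$. Thus $B=0$, and so $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_b}]
By (M3), up to coefficients vanishing to infinite order on $\bo$,
\begin{gather*}
P=\partial_n^2+g^{\alpha\beta}\partial_\alpha\partial_\beta
+\ell\,\partial_n+B^\alpha\partial_\alpha+Q,\qquad
\ell=\frac{\partial_n\det g}{2\det g}
=-\frac12g_{\alpha\beta}\partial_ng^{\alpha\beta},\\
B^\alpha=\rho^{-1}\partial_\beta(\rho g^{\alpha\beta})-2iA^\alpha,\qquad
Q=q-i\rho^{-1}\partial_\alpha(\rho A^\alpha)-A_\alpha A^\alpha .
\end{gather*}
These formulas can be solved for $A$ and $q$. It is therefore enough to show that
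all derivatives of $g^{\alpha\beta},\ell,B,Q$ on $\bar U_0$ are $\equiv$ those of
the second operator. Assign to $\partial^Ig^{\alpha\beta}$, $\partial^I\ell$,
$\partial^IB$, $\partial^IQ$ the \emph{weights} $|I|$, $|I|+1$, $|I|+1$, $|I|+2$.

\emph{Rescaling.} Put $h=1/\lambda$, $x=z+hX$ and $t=X^n$. Taylor expansion at $z$
gives formal series in $h$,
\[
e^{i\phi/h}\sum_j h^ja_j=e^{i\xi\cdot X}\sum_j h^jp_j(X),\qquad
h^2e^{-i\xi\cdot X}Pe^{i\xi\cdot X}=\sum_j h^jP_j .
\]
Here $p_0=1$, and $p_j$ is a polynomial of degree at most $2j$ with bounded
coefficients. The operator $P_j$ has polynomial coefficients, and it involves only
$\xi$ and the derivatives of weight $j$ at $z$. For $j\ge1$, equations \eqref{wkb},
the common boundary value $e^{-h|X'|^2/2}$ of $\sum h^jp_j$ and
$\sum h^j\tilde p_j$, and \eqref{exp} give, respectively,
\begin{equation}\label{rec}
\sum_{l=0}^jP_lp_{j-l}=0,\qquad p_j=\tilde p_j\ \text{ on }t=0,\qquad
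\partial_tp_j(0)=b_j .
\end{equation}
The operator $P_0=g^{kl}(z)(\partial_k\partial_l+2i\xi_k\partial_l)$ is injective on
polynomials that vanish on $t=0$. Indeed, the top degree part of an element of its
kernel vanishes on $t=0$ and is constant in the transversal direction $g^{-1}\xi$.
By compactness, $P_0$ is uniformly bounded below on such polynomials of degree at
most $2j$.

\emph{Induction.} We claim that for each $j$ the derivatives of weight $j$ of the
two operators are $\equiv$ on $\bar U_0$, and $p_j\equiv\tilde p_j$ on $\cK$. For
$j=0$, we have $b_0=i\kappa$. Thus $\kappa\equiv\tilde\kappa$ by Lemma~\ref{lem_ex},
and Lemma~\ref{lem_alg} applied to $\kappa^2-\tilde\kappa^2$ gives
$g^{\alpha\beta}\equiv\tilde g^{\alpha\beta}$.

Let $j\ge1$ and assume the claim for smaller weights. The relation $\equiv$ can be
differentiated along $\bar U_0$, so in weight $j$ only the purely normal derivatives
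remain:
\begin{gather*}
G_*^{\alpha\beta}=\partial_n^j(g^{\alpha\beta}-\tilde g^{\alpha\beta}),\qquad
\ell_*=\partial_n^{j-1}(\ell-\tilde\ell),\\
B_*=\partial_n^{j-1}(B-\tilde B),\qquad Q_*=\partial_n^{j-2}(Q-\tilde Q).
\end{gather*}
For $j=1$ we set $Q_*=0$ and omit the terms containing it. Subtracting the two
recursions \eqref{rec}, we get
$P_0(p_j-\tilde p_j)\equiv(\tilde P_j-P_j)1\equiv F$, where
\[
F(t)=G_*(\xi',\xi')\frac{t^j}{j!}
-i(\kappa\ell_*+B_*\cdot\xi')\frac{t^{j-1}}{(j-1)!}-Q_*\frac{t^{j-2}}{(j-2)!}.
\]
On functions of $t$ alone, $P_0R=R''+2i\kappa R'$. So $P_0R=F$ for the polynomial
$R(t)$ defined by
\[
R(0)=0,\qquad R'=-\sum_{l\ge0}(-2i\kappa)^{-l-1}F^{(l)} .
\]
The lower bound for $P_0$ gives $p_j-\tilde p_j\equiv R$. Hence
$R'(0)\equiv b_j-\tilde b_j\equiv0$ by Lemma~\ref{lem_ex}. Multiplying by
$-(-2i\kappa)^{j+1}$, we obtain
\[
G_*(\xi',\xi')-2\kappa\,B_*\cdot\xi'+\sigma\kappa^2\equiv0,\qquad
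\sigma:=4Q_*-2\ell_* .
\]
By Lemma~\ref{lem_alg}, $B_*\equiv0$ and
$G_*^{\alpha\beta}\equiv\sigma g^{\alpha\beta}$. The second formula for $\ell$ now
gives
\[
-2\ell_*\equiv g_{\alpha\beta}G_*^{\alpha\beta}\equiv n\sigma .
\]
If $j=1$, the left side equals $\sigma$, so $(n-1)\sigma\equiv0$. If $j\ge2$, then
$\ell_*\equiv0$ by (M2) and the first formula for $\ell$. In both cases
$\sigma\equiv0$. It follows that $G_*$, $\ell_*$ and $Q_*$ are $\equiv0$, and then
$p_j-\tilde p_j\equiv R\equiv0$. This completes the induction.
\end{proof}

\begin{remark}
The Gaussian factor in $f_\lambda$ is needed only for the interior results. The
proof above applies unchanged to $\chi e^{i\lambda(x'-z)\cdot\xi'}$ and the usual
real phase, in which case $-\sum b_j$ is the full symbol of $\Lloc$.
\end{remark}

\section{Interior stability}

\subsection{The lens relation and the light ray transforms}
We state the estimates on $\cK$; homogeneity in $\xi'$ transfers them to any other
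normalization of the rays. Fix coordinates $y^\alpha$ on $V$, and take adjoints with
respect to fixed smooth densities on $U$ and $V$.

\begin{thm}\label{thm_l}
Let $\Lambda=\Lgl_{g,A,q}$ and $\tilde\Lambda=\Lgl_{\tilde g,\tilde A,\tilde q}$.
Suppose that
\[
\|\Lambda^*\Theta\Lambda-\tilde\Lambda^*\Theta\tilde\Lambda\|_{H^{2+r}(U)\to L^2(U)}
\le\delta
\quad\text{for }\ \Theta=1,\ y^\alpha,\ \partial/\partial y^\alpha ,
\]
where $r$ is the order of $\Theta$. Then $|\cL-\tilde\cL|\le C\delta$ on $\cK$. The
coefficients enter $C$ only through bounds for $g,g^{-1}$ on $U\cup V$, a compact
subset of $\cV$ containing $\cL(\cK)\cup\tilde\cL(\cK)$, and an upper bound for
$\im L_1A$.
\end{thm}

In \cite[Theorem~4]{SY} the a priori assumption is stated near $x_0$ and $y_0$. The
proof there also uses $C^k$ bounds for $\cL,\tilde\cL$ and divides by the symbol of
$\Lambda^*\Lambda$. The last sentence of Theorem~\ref{thm_l} records the part of
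this interior information that we need.

\begin{thm}\label{thm_r}
Fix $g$, and let
$\delta=\|\Lgl_{g,A,q}-\Lgl_{g,\tilde A,\tilde q}\|_{H^1(U)\to L^2(V)}$. Let
$\Omega\subset M$ be a compact Lipschitz neighborhood of the rays issued from $\cK$.
For all $m\ge0$ and $0<\mu<1$, the following hold with $C$ depending on a
$C^k(\Omega)$ bound for the coefficients, $k=k(m,\mu)$.
\begin{itemize}
\item[(a)] $\|L_1(A-\tilde A)-2\pi N\|_{C^m(\cK)}\le C\delta^\mu$ for some integer
$N$.
\item[(b)] If $\|A-\tilde A\|_{C^1(\Omega)}\le\delta_1$, then
$\|L_0(q-\tilde q)\|_{C^m(\cK)}\le C(\delta^\mu+\delta_1^\mu)$.
\end{itemize}
\end{thm}

Both proofs start from the same computation. The trace of $u_\lambda$ on $V$ is
zero, and at $y$ the two phases have normal derivatives $\pm\kappa_1$, where
$\kappa_1=\langle\dot\gamma(s_1),\nu\rangle>0$. Hence
\begin{equation}\label{c01}
c_0=2i\kappa_1a_0(y),\qquad
c_1=2i\kappa_1a_1(y)+\partial_\nu(a_0-a_0^{\rm ref})(y).
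\end{equation}
On $\gamma$ we have $T=2\partial_s-2iA(\dot\gamma)+\Box_g\phi$, so \eqref{wkb}
integrates to
\begin{equation}\label{a01}
a_0(y)=\exp\Big(iL_1A-\frac12\int_0^{s_1}\Box_g\phi\,ds\Big),\qquad
\frac{a_1(y)}{a_0(y)}=\frac i2L_0q+\frac i2\int_0^{s_1}\frac{P_{g,A,0}\,a_0}{a_0}\,ds .
\end{equation}

\subsection{Stability of the light ray transforms}
\begin{proof}[Proof of Theorem~\ref{thm_r}]
The two beams have the same phases, $|c_0|\ge1/C$, and $c_j\equiv\tilde c_j$ by
Lemma~\ref{lem_ex}.

(a) By \eqref{c01} and \eqref{a01},
$\exp(iL_1(A-\tilde A))=c_0/\tilde c_0\equiv1$. Since $\cK$ is connected and
$\delta$ is small, $L_1(A-\tilde A)\equiv2\pi N$ with a single integer $N$. Now
differentiate this relation on $\cK$.

(b) Use $\delta+\delta_1$ in place of $\delta$ in the definition of $\equiv$. Then
$A\equiv\tilde A$ on $\Omega$, with all derivatives. The Taylor coefficients of
$a_0$ and $a_0^{\rm ref}$ solve linear ordinary differential equations that involve
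$g$ and $A$ but not $q$. By Gronwall's inequality, they and their $s$-derivatives
are $\equiv$ those of $\tilde a_0$ and $\tilde a_0^{\rm ref}$. Thus \eqref{c01} and
\eqref{a01} give
\[
\frac i2L_0(q-\tilde q)\equiv\frac{c_1}{c_0}-\frac{\tilde c_1}{\tilde c_0}\equiv0 ,
\]
and we differentiate on $\cK$ again.
\end{proof}

\subsection{Stability of the lens relation}
\begin{proof}[Proof of Theorem~\ref{thm_l}]
Here we let $\lambda\to\infty$, so the constants in the remainders play no role. By
Lemma~\ref{lem_approx}, up to rapidly decaying errors, $\Lambda f_\lambda$ is
supported near $y$ and equals
$\lambda e^{i\lambda\phi}(c_0+O(|w|)+O(\lambda^{-1}))$. The same holds for
$\lambda^{-1}\partial_{y^\alpha}\Lambda f_\lambda$, with $i\eta_\alpha c_0$ in place
of $c_0$. The substitution $w\mapsto\lambda^{-1/2}w$ shows that, for the three
choices of $\Theta$,
\[
\frac{(\Theta\Lambda f_\lambda,\Lambda f_\lambda)}
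{\lambda^{2+r}\|f_\lambda\|_{L^2}^2}
\ \longrightarrow\ \cE,\quad \cE y^\alpha,\quad i\cE\eta_\alpha ,
\]
with some $\cE>0$. Since
$\|f_\lambda\|_{H^{2+r}}\le C\lambda^{2+r}\|f_\lambda\|_{L^2}$, the hypothesis gives
$|\cE-\tilde\cE|+|\cE\cL-\tilde\cE\tilde\cL|\le C\delta$. Therefore
$\cE|\cL-\tilde\cL|\le C\delta(1+|\tilde\cL|)$.

It remains to bound $\cE$ from below. For this we may use the densities induced by
$g$, which changes $\cE$ by a factor bounded above and below. Let $u^0$ be the
incident beam for $A=0$, $q=0$. Green's formula in the tube gives
\[
\im\int_{U\cup V}\bar u^0\,\partial_\nu u^0=\im\int\bar u^0\,\Box_gu^0
=O(\lambda^{3-J}).
\]
As $\partial_\nu\phi$ equals $-\kappa$ at $z$ and $\kappa_1$ at $y$, it follows that
$\|u^0\|^2_{L^2(V)}/\|f_\lambda\|^2_{L^2(U)}\to\kappa/\kappa_1$. By \eqref{c01} and
\eqref{a01},
\[
\cE=4\kappa\kappa_1e^{-2\im L_1A}.
\]
Finally, $\kappa_1^2=-g^{\alpha\beta}(y)\eta_\alpha\eta_\beta$ and $(y,\eta')$ lies in
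a compact subset of $\cV$. Hence $\cE\ge1/C$.
\end{proof}

\section{Application to the mixed problem}\label{sec_ex}

Suppose, as in \cite[\S5]{SY}, that $\bo$ is timelike and that $M$ has a proper
function $t$ with timelike differential. Put $M_{ab}=\{a\le t\le b\}$. For smooth
data vanishing in $t<a$, the Dirichlet problem for $P$ has a unique smooth solution
$v$ vanishing in $t<a$ \cite[Theorem~24.1.1]{H}. The energy estimates behind this
theorem give, for integers $l\ge1$,
\[
\|v\|_{H^l(M_{ab})}\le C\big(\|Pv\|_{H^{l-1}(M_{ab})}
+\|v\|_{H^l(\bo\cap M_{ab})}\big).
\]
If $dt$ and $\bo$ are uniformly timelike, $C$ depends on finitely many derivatives
of the coefficients on $M_{ab}$.

Let $v_\lambda$ be the exact solution with data $f_\lambda$. Take $b$ slightly larger
than $t(x_0)$ for $\Lloc$, or than $t(y_0)$ for $\Lgl$. For small $\cU$, the
measurements are then made in $t<b$ and the free end of the ray lies in $t>b$. The
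estimate applied to $v_\lambda-u_\lambda$, with $J$ large, gives \eqref{out} with a
priori constants. Thus Theorems~\ref{thm_b}--\ref{thm_r} hold for the microlocal
restrictions of the exact DN map, with no convention about smoothing errors.

\end{document}
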